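\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The open Newton stratum for polynomials: a proof without splitting functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blache and F\'erard found the generic Newton polygon for the exponential sums of
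degree $d$ polynomials in characteristic $p\geq 3d$, together with the Hasse
polynomial that detects it. We give a short proof of their theorem, valid for
$p>2d$. It uses no cohomology, no splitting function and no Banach space. We
compute with a finite matrix built from the ordinary exponential series, and we
recover $p$-adic integrality from the traces of its powers.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F_q$ of cardinality $q=p^m$, a nontrivial additive character
$\psi$ of $\F_q$, and a polynomial $f\in\F_q[X]$ whose degree $d\geq2$ is not
divisible by $p$. We are concerned with
$$S_r(f):=\sum_{x\in\F_{q^r}}\psi\bigl(\Tr_{\F_{q^r}/\F_q}f(x)\bigr),\qquad
L(f,T):=\exp\Bigl(\sum_{r\geq1}S_r(f)\frac{T^r}{r}\Bigr)=\sum_{n\geq0}L_nT^n.$$
The $L_n$ lie in $\Q(\zeta)$, where $\zeta$ is a primitive $p$-th root of unity.
By a theorem of Weil \cite{we},
\begin{equation}\label{weil}
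L(f,T)=\prod_{i=1}^{d-1}(1-\theta_iT),\qquad \theta_i\overline{\theta_i}=q,
\end{equation}
the bar denoting complex conjugation. Let $v_q$ be the $p$-adic valuation with
$v_q(q)=1$. The numbers $v_q(\theta_i)$ are the slopes of the Newton polygon
$NP_q(f)$, the lower convex hull of the points $(n,v_q(L_n))$.

\medskip

If $p\equiv1\pmod d$, these slopes are $\frac1d,\dots,\frac{d-1}d$ ({\it cf.}
\cite{ro}). In general they depend on $f$, and one asks for their generic values.
Scholten and Zhu \cite{sz} studied the first slope, and Zhu \cite{zh1,zh2} the
whole polygon for large $p$. Blache and F\'erard \cite[Theorem 4.1]{bf} gave a
complete answer for $p\geq3d$, which can be stated as follows. Write $\{P\}_k$ for
the coefficient of $X^k$ in a polynomial $P$. Then $NP_q(f)$ always lies on or
above the polygon $GNP(d,p)$ with vertices
$$\Bigl(n,\frac{Y_n}{p-1}\Bigr)_{0\leq n\leq d-1},\qquad
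Y_n:=\sum_{i=1}^n\Bigl\lceil\frac{pi-n}{d}\Bigr\rceil .$$
For a {\it normalized} polynomial $f=X^d+\alpha_{d-2}X^{d-2}+\dots+\alpha_1X$, the
two polygons are equal if and only if the {\it Hasse polynomial}
$$H_{d,p}(\alpha_1,\dots,\alpha_{d-2}):=\prod_{n=1}^{\lfloor d/2\rfloor}
\det\Bigl(\bigl\{f^{\lceil\frac{pi-n}{d}\rceil}\bigr\}_{pi-j}\Bigr)_{1\leq i,j\leq n}$$
does not vanish at $f$; and $H_{d,p}$ is not the zero polynomial. In \cite{bf},
$Y_n$ and $H_{d,p}$ are defined through a minimum over permutations. We check in
Corollary \ref{same} that the definitions agree.

\medskip

The proof in \cite{bf} takes place in the cohomology of a space of overconvergent
functions, and requires estimates both for Dwork's splitting function and for the
reduction of monomials in cohomology. Liu and Niu \cite{ln} gave a cohomological
treatment of Laurent polynomials. The simplest earlier proof that we know is due
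to Liu, Liu and Niu \cite{lln}; it also covers Laurent polynomials and characters
of $p$-power order. It avoids cohomology by means of the $T$-adic sums of Liu and
Wan \cite{lw}. It still rests on the Artin--Hasse splitting function, on Fredholm
determinants over a Banach module, on a restriction of scalars, and on a case
analysis for permutations of subsets of $\mathbb{N}\times\Z/m\Z$. Later work, such
as \cite{dwx} and \cite{mz}, also starts from the Artin--Hasse series.

\medskip

Our purpose is to prove the theorem with none of these tools. A splitting function
serves to make the entries of a Frobenius matrix $p$-adically integral, and our
main observation is that they need not be integral. We build a finite matrix from
$(1+t)^{g(X)}$, where $g$ lifts $f$ and $t$ is a nilpotent variable, and we allow
arbitrary powers of $p$ in the denominators. The only estimate needed on the
entries is their order in $t$, which comes from $\deg g^k=dk$. The traces of the
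powers of the matrix are integral, because they are expressed by sums of terms
$(1+t)^a$ with $a\in\Z_p$. Since $d<p$, the first $d$ coefficients of the
characteristic polynomial are then integral too, and only in those do we put
$t=\zeta-1$. The minors are handled by one inequality between integers, which
needs only $p>2d$. Apart from \eqref{weil}, we use only linear algebra and
textbook facts on $p$-adic fields.

\medskip

Several ingredients are borrowed. The trace computation is Dwork's \cite{dw},
applied here to a polynomial, and the replacement of $\zeta$ by $1+t$ comes from
\cite{lw}. The above formula for $Y_n$ appears in \cite{ln}, and the formula for
$Y_n-Y_{n-1}$ in \cite{lln}. Lemma \ref{minors} and its use around a cycle of
minors are a variant of \cite[Lemma 2.3 and Proposition 3.1]{bf}. Lemma
\ref{nonzero} is Zhu's extremal monomial argument \cite{zh1}, as used in
\cite[Lemma 4.1]{bf}, recast for a determinant. The final appeal to symmetry also
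follows \cite{bf}. All of these steps are proved below.

\medskip

In section 2 we construct matrices $\Gamma$ and $A$ and relate them to $L(f,T)$.
In section 3 we estimate the minors of $\Gamma$ and obtain a congruence for each
$L_n$. In section 4 we show that the Hasse polynomial is nonzero and prove the
main result, Theorem \ref{main}. We assume $p>2d$ from now on.

\section{Formal exponentials and exponential sums.}

In sections 2 and 3 we suppose that $f(0)=0$ and that
$\psi(x)=\zeta^{\Tr_{\F_q/\F_p}(x)}$. The general case is reduced to this one in
the proof of Theorem \ref{main}. We put $\pi:=\zeta-1$. This is a uniformizer of
$\Z_p[\zeta]$, and $q$ is a unit times $\pi^{m(p-1)}$.

Let $K$ be the maximal unramified extension of $\Q_p$, and $\tau$ its Frobenius
automorphism, whose fixed field is $\Q_p$. The set
$\T_\ell:=\{x\in K,\ x^{p^\ell}=x\}$ reduces bijectively onto $\F_{p^\ell}$, and
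$x^\tau=x^p$ for $x\in\T_\ell$. Let $g=a_1X+\dots+a_dX^d$ be the lift of $f$ with
coefficients in $\T_m$.

\subsection{The matrices $\Gamma$ and $A$.}

Set $N:=mpd$ and consider the rings
$$\Lambda:=\Z_p[t]/(t^N)\ \subset\ R:=K[t]/(t^N).$$
We let $\tau$ act on $R[X]$, fixing $t$ and $X$. For $h\in R$, we write $\ord h$
for the order of $h$ in $t$, with $\ord0=\infty$. Let
$\ev:\Lambda\to\Z_p[\zeta]/(\pi^N)$ be the $\Z_p$-algebra map sending $t$ to
$\pi$, and let $z:=\log(1+t)=t-\frac{t^2}2+\cdots\in R$. For $a\in\Z_p$ we have
\begin{equation}\label{binom}
\exp(az)=\sum_{k<N}\binom akt^k\in\Lambda,\qquad \ev\bigl(\exp(az)\bigr)=\zeta^a.
\end{equation}
Indeed this is the binomial theorem when $a$ is a positive integer, and these
integers are dense in $\Z_p$.

Since $z^N=0$, the expression
$$F(X):=\exp\bigl(zg(X)\bigr)=\sum_{k<N}g(X)^k\frac{z^k}{k!}=:\sum_{u}h_uX^u$$
is a polynomial over $R$, of degree less than $D:=dN$, with $F(0)=1$. We set
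$h_u=0$ for $u<0$. As $\{g^k\}_u=0$ whenever $dk<u$, we have
\begin{equation}\label{coef}
\ord h_u\geq\Bigl\lceil\frac ud\Bigr\rceil,\qquad\text{and}\qquad
h_u\equiv\{g^k\}_u\frac{t^k}{k!}\pmod{t^{k+1}}\quad\text{for }
0\leq k\leq\Bigl\lceil\frac ud\Bigr\rceil .
\end{equation}

\begin{definition}
We define two $D\times D$ matrices over $R$, and elements $C_n\in R$, by
$$\Gamma:=(h_{pi-j})_{1\leq i,j\leq D},\qquad
A:=\Gamma^{\tau^{m-1}}\cdots\Gamma^\tau\Gamma,$$
$$C(T):=\det(1-TA)=\sum_{n\geq0}C_nT^n.$$
\end{definition}

\subsection{Traces and the $L$-function.}

The entries of $A$ need not lie in $\Lambda$, so we cannot apply $\ev$ to them.
We can apply it to the traces.

\begin{lemma}\label{trace}
For every $r\geq1$ we have $\Tr(A^r)\in\Lambda$, and the element
$\widetilde S_r:=q^r+(q^r-1)\Tr(A^r)$ satisfies
$\ev(\widetilde S_r)=S_r(f)\bmod\pi^N$.
\end{lemma}

\begin{proof}
Put $\ell:=mr$, $Q:=q^r$ and $G(X):=\prod_{s=0}^{\ell-1}F^{\tau^s}(X^{p^s})$. We
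compute $\sum_{x\in\T_\ell}G(x)$ in two ways.

Let $U$ be the operator $\sum c_uX^u\mapsto\sum c_{pu}X^u$ on $R[X]$. Since
$\deg F<D$, the map $P\mapsto U(F^{\tau^s}P)$ preserves the free module with basis
$X,\dots,X^D$, and its matrix there is $\Gamma^{\tau^s}$. Compose these maps for
$s=0,\dots,\ell-1$. By the rule $P_1\cdot U(P_2)=U(P_1(X^p)P_2)$, the result is
$P\mapsto U^\ell(GP)$. Its matrix is $A^r$, because $\Gamma^{\tau^m}=\Gamma$.
Hence
$$\Tr(A^r)=\sum_{i=1}^D\{G\}_{(Q-1)i}=\sum_{i\geq1}\{G\}_{(Q-1)i},$$
the last equality coming from $\deg G\leq(Q-1)D$. For $u>0$, the sum
$\sum_{x\in\T_\ell}x^u$ equals $Q-1$ if $Q-1$ divides $u$, and $0$ otherwise. As
$G(0)=1$, we get $\sum_{x\in\T_\ell}G(x)=\widetilde S_r$.

On the other hand, for $x\in\T_\ell$ we have
$g^{\tau^s}(x^{p^s})=g(x)^{\tau^s}$, so that
$$G(x)=\exp\bigl(a(x)z\bigr),\qquad a(x):=\sum_{s=0}^{\ell-1}g(x)^{\tau^s}.$$
The number $a(x)$ is integral and fixed by $\tau$, so it lies in $\Z_p$. Its
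reduction is $\Tr_{\F_Q/\F_p}f(x\bmod p)$. By \eqref{binom}, $\widetilde S_r$ lies
in $\Lambda$ and has image $S_r(f)$. Finally $q^r-1$ is a unit of $\Z_p$, so
$\Tr(A^r)\in\Lambda$.
\end{proof}

\begin{proposition}\label{LC}
The coefficients $C_0,\dots,C_{d-1}$ lie in $\Lambda$. Moreover there are
$E_1,\dots,E_{d-1}\in\Lambda$ such that, for $1\leq n\leq d-1$,
$$L_n\equiv\ev(C_n)+\sum_{s=1}^nq^s\ev(E_sC_{n-s})\pmod{\pi^N}.$$
\end{proposition}

\begin{proof}
For $n<d$, the coefficient of $T^n$ in $\exp(\sum_rx_rT^r/r)$ is a polynomial
$\Phi_n(x_1,\dots,x_n)$ with coefficients in $\Z[1/n!]\subset\Z_p$. Over the
$\Q$-algebra $R$ we have $C(T)=\exp(-\sum_r\Tr(A^r)T^r/r)$, so Lemma \ref{trace}
gives $C_n\in\Lambda$ for $n<d$. The same identity gives
$$\exp\Bigl(\sum_{r\geq1}\widetilde S_r\frac{T^r}r\Bigr)
=\frac{C(T)}{(1-qT)C(qT)}=C(T)\sum_{s\geq0}E_sq^sT^s,$$
where $\sum E_sT^s$ is the inverse of $(1-T)C(T)$. Here $E_0=1$ and
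$E_s\in\Lambda$ for $s<d$. The coefficient of $T^n$ on the left is
$\Phi_n(\widetilde S_1,\dots,\widetilde S_n)$, and $\ev$ sends it to
$\Phi_n(S_1(f),\dots,S_n(f))=L_n$.
\end{proof}

\section{Congruences for the minors of $\Gamma$ and for the $L$-function.}

We first describe the exponents and the leading terms that will occur. We then
show that a single minor of $\Gamma$ governs each coefficient $L_n$.

\subsection{The exponents.}

\begin{definition}\label{defY}
Put $Y_0:=0$. For a given $n$ with $1\leq n\leq d-1$, put
$$\nu_i:=\Bigl\lceil\frac{pi-n}d\Bigr\rceil\quad(1\leq i\leq n),\qquad
Y_n:=\nu_1+\dots+\nu_n.$$
Regarding the coefficients of $g$ as indeterminates, define
$\PP_n\in\Z[X_1,\dots,X_d]$ by
$$\PP_n(a_1,\dots,a_d):=\det\bigl(\{g^{\nu_i}\}_{pi-j}\bigr)_{1\leq i,j\leq n}.$$
\end{definition}

The polynomial $\PP_n$ is homogeneous of degree $Y_n$. From $0<pi-n<(p-1)d$ we get
$1\leq\nu_i\leq p-1$. In particular $\nu_i!$ is a unit of $\Z_p$, and $mY_n<N$.

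\begin{lemma}\label{slopes}
The differences $y_n:=Y_n-Y_{n-1}$, $1\leq n\leq d-1$, satisfy
$$y_n+y_{d-n}=p-1,\qquad 0<y_1<y_2<\dots<y_{d-1}<p-1.$$
\end{lemma}

\begin{proof}
Put $x_n:=(p-1)n/d$, and define $n'\in\{1,\dots,d-1\}$ by $pn'\equiv n\pmod d$. In
passing from $Y_{n-1}$ to $Y_n$ we add a new term $\lceil x_n\rceil$. An old term,
of index $i<n$, drops by $1$ if $d$ divides $pi-n$, that is if $i=n'$, and is
unchanged otherwise. Since $x_n$ is an integer exactly when $n'=n$, we find
$$y_n=\lfloor x_n\rfloor\ \text{ if }n'\leq n,\qquad
y_n=\lceil x_n\rceil\ \text{ if }n'\geq n.$$
Now $(d-n)'=d-n'$ and $x_{d-n}=p-1-x_n$, which gives the equality. The
inequalities follow from $|y_n-x_n|<1$, because $0,x_1,\dots,x_{d-1},p-1$ is an
arithmetic progression with difference $(p-1)/d\geq2$.
\end{proof}

\subsection{The minors.}

Fix $1\leq n\leq d-1$. For a subset $I=\{u_1<\dots<u_n\}$ of $\{1,\dots,D\}$, put
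$e(I):=\sum_i(u_i-i)$. Each $u_i-i$ is nonnegative, and $e(I)=0$ only for
$I=[n]:=\{1,\dots,n\}$. For two such subsets, let $\Gamma_{I,J}$ be the minor of
$\Gamma$ with rows $I$ and columns $J$.

\begin{lemma}\label{minors}
We have

i) $\ord\Gamma_{I,J}\geq Y_n+2e(I)-e(J)$;

ii) $\displaystyle\Gamma_{[n],[n]}\equiv
\frac{\PP_n(a_1,\dots,a_d)}{\nu_1!\cdots\nu_n!}\,t^{Y_n}\pmod{t^{Y_n+1}}$.
\end{lemma}

\begin{proof}
Let $I=\{u_1<\dots<u_n\}$ and $J=\{w_1<\dots<w_n\}$. For $1\leq i,j\leq n$, the
inequalities $p>2d$ and $j\leq n$ give
$$pu_i-w_j\geq(pi-n)+2d(u_i-i)-d(w_j-j).$$
By \eqref{coef}, the entry $h_{pu_i-w_j}$ therefore has order at least
$\nu_i+2(u_i-i)-(w_j-j)$. Each term of the determinant uses every row and every
column once, and {\it i)} follows.

For $1\leq i,j\leq n$ we may take $u=pi-j$ and $k=\nu_i$ in \eqref{coef}. Taking
the factor $t^{\nu_i}/\nu_i!$ out of the $i$-th row gives {\it ii)}.
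\end{proof}

\begin{proposition}\label{cong}
For $1\leq n\leq d-1$ we have
$$L_n\equiv\kappa_n\pi^{mY_n}\pmod{\pi^{mY_n+1}},\qquad
\kappa_n:=(-1)^n\prod_{s=0}^{m-1}
\frac{\PP_n(a_1,\dots,a_d)^{\tau^s}}{\nu_1!\cdots\nu_n!}\in\Z_p.$$
\end{proposition}

\begin{proof}
The number $\kappa_n$ is integral and fixed by $\tau$, so it does lie in $\Z_p$.
The sum of the principal $n\times n$ minors of $A$ is $(-1)^nC_n$. The
Cauchy--Binet formula thus gives
$$(-1)^nC_n=\sum_{I_0,\dots,I_{m-1}}\ \prod_{s=0}^{m-1}
\bigl(\Gamma_{I_{s+1},I_s}\bigr)^{\tau^s},\qquad I_m:=I_0,$$
where the $I_s$ run over the $n$-element subsets of $\{1,\dots,D\}$. By Lemma
\ref{minors} {\it i)}, each product has order at least $mY_n+\sum_{s<m}e(I_s)$.
Modulo $t^{mY_n+1}$, only the product with all $I_s=[n]$ remains, and Lemma
\ref{minors} {\it ii)} yields
$$C_n-\kappa_nt^{mY_n}\in t^{mY_n+1}R.$$
The left side lies in $\Lambda$ by Proposition \ref{LC}. Comparing coefficients in
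the basis $1,t,\dots,t^{N-1}$, we see that it lies in $t^{mY_n+1}\Lambda$. Hence
$$\ev(C_n)\equiv\kappa_n\pi^{mY_n}\pmod{\pi^{mY_n+1}}.$$
This holds for all $1\leq n\leq d-1$, and $C_0=1$. So in Proposition \ref{LC} the
term $q^s\ev(E_sC_{n-s})$ is divisible by $\pi^{m(s(p-1)+Y_{n-s})}$. For $s\geq1$
this exponent exceeds $mY_n$, since all the differences in Lemma \ref{slopes} are
less than $p-1$. As $N>mY_n$, the proposition follows.
\end{proof}

\section{Generic Newton polygons}

It remains to see that the leading terms just found are generically nonzero, and
to read off the polygon.

\subsection{Hasse polynomials.}

\begin{definition}
Let $P_n\in\F_p[X_1,\dots,X_d]$ be the image of $\PP_n$, and put
$$P_{d,p}:=\prod_{n=1}^{\lfloor d/2\rfloor}P_n,\qquad
H_{d,p}:=P_{d,p}(X_1,\dots,X_{d-2},0,1).$$
\end{definition}

\begin{lemma}\label{nonzero}
For $1\leq n\leq d-1$, the polynomial $P_n(X_1,\dots,X_{d-2},0,1)$ is nonzero.
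\end{lemma}

\begin{proof}
Rename the variables by $b_s:=X_{d-s}$ for $2\leq s\leq d-1$. The generic
normalized polynomial is then $X^dB(1/X)$, where
$B:=1+b_2X^2+\dots+b_{d-1}X^{d-1}$. Put $\rho_i:=pi-d\nu_i$, so that
$n-d<\rho_i\leq n$. The $\rho_i$ are distinct and nonzero, since this is already
true modulo $d$. The polynomial to be studied is
$$\Delta:=\det\bigl(\{B^{\nu_i}\}_{j-\rho_i}\bigr)_{1\leq i,j\leq n}
\in\F_p[b_2,\dots,b_{d-1}].$$

We look at the terms of lowest total degree in each row. If $\rho_i>0$, the
constant part of row $i$ has a $1$ in column $\rho_i$ and zeros elsewhere. If
$\rho_i<0$, then $2\leq j-\rho_i\leq d-1$ for all $j$, and the entry in column $j$
is $\nu_ib_{j-\rho_i}$ plus terms of degree at least $2$. Let
$I:=\{i,\ \rho_i<0\}$ and $J:=[n]\setminus\{\rho_1,\dots,\rho_n\}$. These sets
have the same cardinality $c$, and the homogeneous part of degree $c$ of $\Delta$
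is
$$\pm\Bigl(\prod_{i\in I}\nu_i\Bigr)\det(b_{j-\rho_i})_{i\in I,\,j\in J}.$$

The $\nu_i$ are nonzero in $\F_p$. The last determinant is nonzero by induction on
its size, the empty determinant being $1$. Indeed the variable of largest index
occurs in one entry only, where $j$ is largest and $\rho_i$ smallest. Its
coefficient is, up to sign, a smaller determinant of the same form.
\end{proof}

As a consequence, our $Y_n$ and $\PP_n$, and therefore our $H_{d,p}$, are those of
\cite[Definitions 2.1, 2.2 and 4.2]{bf}.

\begin{corollary}\label{same}
The integer $Y_n$ is the minimum of
$\sum_{i=1}^n\lceil\frac{pi-\sigma(i)}d\rceil$ over the permutations $\sigma$ of
$[n]$. If $\Sigma_n$ is the set of permutations attaining it, then
$$\PP_n(a_1,\dots,a_d)=\sum_{\sigma\in\Sigma_n}\sgn(\sigma)\prod_{i=1}^n
\bigl\{g^{\lceil\frac{pi-\sigma(i)}d\rceil}\bigr\}_{pi-\sigma(i)}.$$
\end{corollary}

\begin{proof}
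We always have $\lceil\frac{pi-\sigma(i)}d\rceil\geq\nu_i$, and strict inequality
forces $\{g^{\nu_i}\}_{pi-\sigma(i)}=0$. So only the permutations with equality
for every $i$ contribute to the determinant $\PP_n$. Such permutations exist, since
$\PP_n\neq0$. Hence the minimum is $Y_n$, and they are exactly the elements of
$\Sigma_n$.
\end{proof}

\subsection{The generic Newton polygon.}

\begin{definition}
Let $GNP(d,p)$ be the lower convex hull of the points $(n,\frac{Y_n}{p-1})$,
$0\leq n\leq d-1$.
\end{definition}

By Lemma \ref{slopes}, every one of these points is a vertex, and the slopes are
the numbers $\frac{y_n}{p-1}$.

\begin{theorem}\label{main}
Let $d\geq2$, let $q$ be a power of a prime $p>2d$, and let
$f=\alpha_dX^d+\dots+\alpha_0\in\F_q[X]$ have degree $d$. For any nontrivial
$\psi$, the polygon $NP_q(f)$ lies on or above $GNP(d,p)$, with equality if and
only if $P_{d,p}(\alpha_1,\dots,\alpha_d)\neq0$.

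In particular, a normalized $f$ satisfies $NP_q(f)=GNP(d,p)$ if and only if
$H_{d,p}(\alpha_1,\dots,\alpha_{d-2})\neq0$. This condition defines a Zariski dense
open subset of $\A^{d-2}$.
\end{theorem}

\begin{proof}
Removing $\alpha_0$ divides every $\theta_i$ by the root of unity
$\psi(\alpha_0)$, which does not change the polygon. Next,
$\psi(x)=\zeta^{\Tr_{\F_q/\F_p}(cx)}$ for some $c\in\F_q^\times$, and replacing $f$
by $cf$ multiplies the value of $P_n$ by $c^{Y_n}$. We may therefore assume that
$f$ and $\psi$ are as in section 2.

The reduction of $\kappa_n$ modulo $p$ is a nonzero constant times the norm from
$\F_q$ to $\F_p$ of $P_n(\alpha_1,\dots,\alpha_d)$. Proposition \ref{cong} thus
shows that, for $1\leq n\leq d-1$,
\begin{equation}\label{val}
v_q(L_n)\geq\frac{Y_n}{p-1},\quad\text{with equality if and only if }
P_n(\alpha_1,\dots,\alpha_d)\neq0.
\end{equation}
This proves the lower bound. If the two polygons coincide, then each point
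$(n,\frac{Y_n}{p-1})$ is a vertex of $NP_q(f)$. So equality holds in \eqref{val}
for all $n$, and $P_{d,p}(\alpha_1,\dots,\alpha_d)\neq0$.

Conversely, suppose $P_{d,p}(\alpha_1,\dots,\alpha_d)\neq0$, and let
$\lambda_1\leq\dots\leq\lambda_{d-1}$ be the slopes of $NP_q(f)$. By \eqref{val}
the polygons agree on $[0,\lfloor d/2\rfloor]$, so $\lambda_n=\frac{y_n}{p-1}$ for
$n\leq\lfloor d/2\rfloor$. Complex conjugation on $\Q(\zeta)$ preserves $v_q$, as
there is only one prime above $p$. By \eqref{weil}, it turns $L(f,T)$ into the
polynomial with reciprocal roots $q/\theta_i$. Hence
$\lambda_n+\lambda_{d-n}=1$. The numbers $\frac{y_n}{p-1}$ satisfy the same
relation by Lemma \ref{slopes}, so the remaining slopes agree as well.

Finally $H_{d,p}\neq0$ by Lemma \ref{nonzero}, which gives the density.
\end{proof}

\begin{remark}
The hypothesis $p>2d$ cannot be replaced by $p\geq2d-1$. For $d=3$ and $p=5$, the
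formulas give $Y_1=2$, $Y_2=4$ and $H_{3,5}=2X_1$, so $GNP(3,5)$ is a segment of
slope $\frac12$. The polynomial $X^3$ permutes $\F_5$, so it has $L_1=0$, and its
Newton polygon is this same segment. Yet $H_{3,5}$ vanishes at it.
\end{remark}

\end{document}
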